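\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{open}{Question}

\def\P{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\qedclaim{\hfill$\triangle$\smallskip}
\DeclareMathOperator{\led}{led}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pos}{pos}

\title{Linear Extension Diameter of Downset Lattices of Arbitrary Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Felsner and Massow gave an upper bound on the linear extension diameter of the downset lattice $\D_\P$ of a poset $\P$, and proved that it is attained if $\P$ is 2-dimensional. We show that for every poset $\P$ of width $w$ their bound is correct up to a factor $O(\log w)$, and that this factor is best possible. More generally, every poset of dimension $d$ has two linear extensions which reverse an $\Omega(1/\log d)$ fraction of its incomparable pairs. This matches a construction of Brightwell and Keller and improves the previous bound $2/d$. We also answer the question of Felsner and Massow on exact computation: the problem is NP-complete for distributive lattices, even if the lattice is given explicitly and has dimension at most~4.
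\end{abstract}

\section{Introduction}

Two linear extensions $L,L'$ of a finite poset $\Q$ \emph{reverse} a pair of elements if they order it differently. Let $\dist(L,L')$ be the number of reversed pairs. Its maximum is the \emph{linear extension diameter} $\led(\Q)$, introduced by Felsner and Reuter~\cite{FR}, and a pair $L,L'$ attaining the maximum is called \emph{diametral}. The number $\inc(\Q)$ of unordered incomparable pairs is an upper bound on $\led(\Q)$, and it is attained exactly if $\Q$ has dimension at most~2.

Every finite distributive lattice is the lattice $\D_\P$ of downsets of a poset~$\P$, and the dimension of $\D_\P$ is the width of $\P$~\cite{Dil}. Let $b(\P)$ be one quarter of the number of ordered pairs $(A,B)$ of antichains of $\P$ for which the subposet induced by $A\triangle B$ has at least two components. Felsner and Massow~\cite{FM} proved that
\[
\led(\D_\P)\le b(\P),
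\]
with equality if $\P$ is 2-dimensional. In that case they also found all diametral pairs and computed $\led(\D_\P)$ in time $O(|\P|^5)$. They asked whether the diameter of an arbitrary distributive lattice can be computed in polynomial time, and whether $\led(\Q)/\inc(\Q)$ is bounded away from zero. (A third question, on two levels of the Boolean lattice, was partly answered in~\cite{FG}.)

Brightwell and Keller~\cite{BK} answered the second question negatively. They constructed posets of width $k$ with $\led/\inc\le 27/\log k$, by a method close to one of Fox~\cite{Fox}. Their lower bound for dimension $d$ is $2/d$. They expected the logarithmic bound to be nearer the truth, and they asked for a slowly decreasing lower bound in terms of the size or the width. Concerning the first question, Brightwell and Massow~\cite{BM} proved NP-completeness for general posets and gave a polynomial algorithm for posets of width~3. I know of no earlier hardness result for distributive lattices.

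In Section~\ref{sec:bounds} we prove that every poset $\Q$ of dimension $d$ satisfies
\[
\led(\Q)\ \ge\ \frac{\inc(\Q)}{160(\lceil\log_2 d\rceil+1)}.
\]
It follows that $b(\P)$ determines $\led(\D_\P)$ up to a factor $O(\log w)$ for \emph{every} poset $\P$ of width $w$. We construct distributive lattices for which a factor of this order is necessary. In Section~\ref{sec:hard} we show that computing $\led(\D_\P)$ exactly is NP-hard, already if $\P$ has width~4. The two sections can be read independently. The complexity for width~3 remains open.

\section{Bounds for Arbitrary Posets}\label{sec:bounds}

We first determine the linear extension diameter of any poset, up to a constant factor, from its downsets. Then we compare it with the number of incomparable pairs and apply the result to downset lattices.

\subsection{Reversing a Logarithmic Fraction}

Let $\Q$ have $n$ elements. For a linear extension $L$, let $\pos_L(x)$ be the position of $x$ and let $L(s)$ be the set of the first $s$ elements. Any nested family of downsets occurs among the sets $L(s)$ of some $L$. Diaconis and Graham~\cite{DG} proved that $\sum_x|\pos_L(x)-\pos_{L'}(x)|$ lies between $\dist(L,L')$ and $2\dist(L,L')$. This sum is twice $\sum_s|L(s)\setminus L'(s)|$, so
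\begin{equation}\label{eq:DG}
\sum_s|L(s)\setminus L'(s)|\ \le\ \dist(L,L')\ \le\ 2\sum_s|L(s)\setminus L'(s)|.
\end{equation}

\begin{definition}
For $0\le s\le n$ let $k(s)$ be the maximum of $|A\setminus B|$ over all downsets $A,B$ of $\Q$ with $|A|=|B|=s$. Set $K(\Q)=\sum_s k(s)$.
\end{definition}

Taking complements shows that $\Q$ and its dual have the same value of $K$.

\begin{proposition}\label{prop:K}
Every poset satisfies $K(\Q)/20\le\led(\Q)\le 2K(\Q)$.
\end{proposition}

\begin{proof}
The upper bound follows from~\eqref{eq:DG}. For the lower bound we begin with a greedy selection as in the Vitali covering lemma. Go through the numbers $s$ with $k(s)>0$ in order of non-increasing $k(s)$. Select $s$ if the interval $(s-3k(s),\,s+2k(s)]$ is disjoint from the intervals of the numbers selected so far. Let $s_1<\dots<s_m$ be the selected numbers and put $k_i=k(s_i)$. Then
\begin{equation}\label{eq:sep}
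s_{i-1}+2k_{i-1}\le s_i-3k_i\qquad(2\le i\le m).
\end{equation}
For every $s$ with $k(s)>0$ there is an $i$ with $k(s)\le k_i$ and $|s-s_i|<5k_i$. Hence $K(\Q)\le10\sum_ik_i^2$, and it suffices to prove $\sum_i k_i^2\le2\led(\Q)$.

Choose downsets $A_i,B_i$ of size $s_i$ with $|A_i\setminus B_i|=|B_i\setminus A_i|=k_i$. Define the downsets
\[
U_i=\bigcup_{j\le i}(A_j\cup B_j),\qquad W_i=\bigcap_{j\ge i}(A_j\cap B_j),
\]
with $U_0=\emptyset$ and $W_{m+1}=\Q$. We claim that
\begin{equation}\label{eq:UW}
|U_i|\le s_i+2k_i\qquad\text{and}\qquad|W_i|\ge s_i-2k_i.
\end{equation}
By induction and~\eqref{eq:sep}, $U_{i-1}$ is contained in a downset $C$ of size $s_i$. Each of $B_i$ and $C$ adds at most $k_i$ elements to $A_i$, which gives the first inequality. By downward induction, $W_{i+1}$ contains a downset $C'$ of size $s_i$. Each of $B_i$ and $C'$ misses at most $k_i$ elements of $A_i$, which gives the second.

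Let $p_i=|(A_i\triangle B_i)\cap U_{i-1}|$. We construct two pairs of linear extensions. One is good where $p_i$ is small, and the other is good where $p_i$ is large.

Let $L_A$ have all sets $A_1\cup\dots\cup A_i$ as initial segments, and define $L_B$ likewise. If $x\in A_i\setminus B_i$ and $y\in B_i\setminus A_i$ both lie outside $U_{i-1}$, then $L_A,L_B$ reverse $\{x,y\}$. There are at least $k_i^2-k_ip_i$ such pairs. They lie in $U_i\setminus U_{i-1}$, so different indices give different pairs. Thus
\[
\dist(L_A,L_B)\ge\sum_i(k_i^2-k_ip_i).
\]

Let $L_U$ have all $U_i$, and $L_W$ all $W_i$, as initial segments. Let $i\ge2$ and $s_i-3k_i<s\le s_i-2k_i$. By \eqref{eq:sep} and \eqref{eq:UW} we have $U_{i-1}\subseteq L_U(s)$ and $L_W(s)\subseteq W_i$. As $W_i$ is disjoint from $A_i\triangle B_i$, we get $|L_U(s)\setminus L_W(s)|\ge p_i$. Since $p_1=0$, inequality~\eqref{eq:DG} yields
\[
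\dist(L_U,L_W)\ge\sum_ik_ip_i.
\]
Adding the two estimates completes the proof.
\end{proof}

The logarithm enters in the next lemma, where we merge downsets two at a time.

\begin{lemma}\label{lem:union}
Let $L_1,\dots,L_d$ be linear extensions of $\Q$ and $g=\lceil\log_2d\rceil$. Then
\[
\sum_s\big(|L_1(s)\cup\dots\cup L_d(s)|-s\big)\le2(g+1)K(\Q).
\]
\end{lemma}

\begin{proof}
The number $T(s)=s+k(s)$ is the largest size of a union of two downsets of size at most $s$. In particular $T$ is non-decreasing. A union of downsets is a downset, so by induction a union of at most $2^g$ downsets of size $s$ has size at most $T^g(s)$, where $T^g$ is the $g$-th iterate.

Let $t_1$ be the least $s$ with $k(s)>0$, and let $t_{a+1}$ be the least $s\ge T(t_a)$ with $k(s)>0$, as long as these exist. Put $\kappa_a=k(t_a)$, and $\kappa_a=0$ after the last index. The intervals $[t_a,T(t_a))$ are disjoint and cover all $s$ with $T(s)\ne s$.

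The orbit of $t_a$ under $T$ runs through $t_{a+1},t_{a+2},\dots$ until it reaches a fixed point. So for $s\in[t_a,T(t_a))$ we have
\[
T^g(s)-s\le T^{g+1}(t_a)-t_a\le\kappa_a+\dots+\kappa_{a+g}.
\]
By the Cauchy--Schwarz inequality,
\[
\sum_s(T^g(s)-s)\le\sum_a\kappa_a(\kappa_a+\dots+\kappa_{a+g})\le(g+1)\sum_a\kappa_a^2.
\]
On the same interval $k(s)=T(s)-s\ge T(t_a)-s$. Summing over $s$ gives $K(\Q)\ge\frac12\sum_a\kappa_a^2$.
\end{proof}

\begin{theorem}\label{thm:log}
Every poset $\Q$ of dimension $d$ satisfies
\[
\inc(\Q)\le160(\lceil\log_2d\rceil+1)\led(\Q).
\]
\end{theorem}

\begin{proof}
Let $L_1,\dots,L_d$ be a realizer and $g=\lceil\log_2d\rceil$. Write $\pos_j$ for $\pos_{L_j}$, and put
\[
\alpha(x)=\pos_1(x)-\min_j\pos_j(x),\qquad\beta(x)=\max_j\pos_j(x)-\pos_1(x).
\]
There are exactly $\alpha(x)$ values of $s$ for which $x$ lies in $\bigcup_jL_j(s)$ but not in $L_1(s)$. Hence $\sum_x\alpha(x)\le2(g+1)K(\Q)$ by Lemma~\ref{lem:union}. The same bound for $\sum_x\beta(x)$ follows from the dual poset.

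Let $x,y$ be incomparable with $\pos_1(y)<\pos_1(x)$. Some $j$ has $\pos_j(x)<\pos_j(y)$, and therefore $\pos_1(x)-\pos_1(y)<\alpha(x)+\beta(y)$. Thus in $L_1$ either $y$ is among the $2\alpha(x)$ elements just before $x$, or $x$ is among the $2\beta(y)$ elements just after $y$. We conclude that
\[
\inc(\Q)\le2\sum_x\alpha(x)+2\sum_x\beta(x)\le8(g+1)K(\Q),
\]
and Proposition~\ref{prop:K} finishes the proof.
\end{proof}

The dimension is at most the width. The posets of~\cite{BK} have width $k$, at most $k\log k$ elements, and $\led/\inc\le27/\log k$, for all large multiples $k$ of~3. So the order of magnitude is settled for all three parameters considered there.

\begin{corollary}
The infimum of $\led(\Q)/\inc(\Q)$ over all posets of dimension at most $d$ which are not chains is $\Theta(1/\log d)$. The same holds with width or number of elements in place of dimension.
\end{corollary}

\subsection{Downset Lattices}

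\begin{theorem}\label{thm:b}
Every poset $\P$ of width $w$ satisfies
\[
\frac{b(\P)}{160(\lceil\log_2w\rceil+1)}\ \le\ \led(\D_\P)\ \le\ b(\P).
\]
\end{theorem}

\begin{proof}
The upper bound is from~\cite{FM}. The lower bound follows from Theorem~\ref{thm:log} and
\begin{equation}\label{eq:binc}
b(\P)\le\inc(\D_\P)\le2b(\P).
\end{equation}
To see~\eqref{eq:binc}, group the ordered pairs $(A,B)$ of antichains by $A\triangle B$ and $A\cap B$, as in~\cite{FM}. If $A\triangle B$ has $c$ components, then the class has $2^c$ members, since the maximal elements of each component go either all to $A$ or all to $B$. The downset generated by $A$ is contained in the one generated by $B$ exactly if all these maximal elements go to $B$. Hence a class with $c\le1$ contributes nothing to $b(\P)$ or $\inc(\D_\P)$. A class with $c\ge2$ contributes $2^{c-2}$ and $2^{c-1}-1$, respectively.
\end{proof}

Theorems~\ref{thm:log} and~\ref{thm:b} are sharp for distributive lattices, up to the constant.

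\begin{theorem}\label{thm:sharp}
For every $h\ge1$ there is a poset $\P$ of width at most $2^{h+2}+1$ with
\[
0<\led(\D_\P)\le\frac{24}{h}\inc(\D_\P)\le\frac{48}{h}\,b(\P).
\]
\end{theorem}

\begin{proof}
Let $q=2^{h+2}$. Take a chain divided into consecutive intervals $I_1<\dots<I_h$ with $|I_i|=2^{iq}$. Let $\E$ be the union of the \emph{layers}
\[
\E_i=I_i\times\{1,\dots,2^{h+1-i}\}^q\qquad(1\le i\le h).
\]
Set $(x,y)\le(x',y')$ if $x\le x'$ and $y_j\ge y'_j$ for all $j$. Then $\E$ is a sublattice of a product of $q+1$ chains, so $\E\cong\D_\P$ for a poset $\P$ of width at most $q+1$. Every layer has $R=2^{(h+1)q}$ elements. Put $N=hR$.

Choose $(x,y)$ and $(x',y')$ independently and uniformly from $\E$. Given their layers, the $q$ events ``$y_j=1$ and $y'_j\ne1$'' are independent, and each has probability at least $2^{-h-1}$. So $(x,y)\le(x',y')$ has probability at most $e^{-2}$. It follows that $\inc(\E)\ge(1-2e^{-2})N^2/2\ge N^2/3$.

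Let $A$ be a downset of $\E$, and put $a_i=|A\cap\E_i|/R$ and $a_{h+1}=0$. We claim that $a_{i+1}\le a_i^2$. For $i<h$, take independent uniform $X,X'\in\E_i$ and a uniform $Y\in\E_{i+1}$. The probability that the smaller of the $y_j$-coordinates of $X$ and $X'$ is at most an integer $t\ge1$ is bounded by $\min\{1,2t/2^{h+1-i}\}$. This is the probability that the $y_j$-coordinate of $Y$ is at most $t$. Coupling the coordinates separately, we can therefore arrange that always $Y\ge X$ and $Y\ge X'$. Then $Y\in A$ implies $X,X'\in A$, which proves the claim.

We obtain
\[
\sum_i\min\{a_i,1-a_i\}\le2\sum_ia_i(1-a_i)\le2\sum_i(a_i-a_{i+1})\le2.
\]
Let $A^*$ be the union of the layers with $a_i\ge1/2$. It consists of the first few layers, and $|A\triangle A^*|\le2R$. If $A,B$ are downsets of equal size, say with $A^*\subseteq B^*$, then
\[
|B\setminus A|=|A\setminus B|\le|A\setminus A^*|+|B^*\setminus B|\le4R.
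\]
Hence $K(\E)\le4RN$, and Proposition~\ref{prop:K} gives $\led(\E)\le8N^2/h$. Together with~\eqref{eq:binc} this proves the theorem.
\end{proof}

A poset of width $w$ has at least $2^w$ downsets, and the lattice above has $\log\log N=O(h)$. So among distributive lattices with at most $N$ elements the smallest ratio $\led/\inc$ is $\Theta(1/\log\log N)$, while among all posets it is $\Theta(1/\log N)$.

\section{Downset Lattices of Posets of Width 4}\label{sec:hard}

We introduce a family of posets of width at most 4 whose downset lattices have a diametral pair of lexicographic type. The choices remaining in such a pair will then encode an independent set problem. As in~\cite{BM}, long chains serve as weights.

\subsection{Finding a Diametral Pair}

\begin{definition}
Let $n\ge2$. Let $V$ be a poset partitioned into non-empty parts $V_1,\dots,V_n$ of width at most $2$. Assume that all of $V_s$ is below all of $V_t$ for $t\ge s+2$, and that no element of $V_{t+1}$ is below an element of $V_t$.

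The \emph{staircase} $\P$ over $V$ with parameter $M$ arises by adding chains $C_1,\dots,C_n$ of $M$ elements each. The chain $C_t$ is incomparable with all of $C_{t-1}\cup V_t\cup C_{t+1}$, where $C_0=C_{n+1}=\emptyset$. It is above all other $V_s,C_s$ with $s<t$, and below all other $V_s,C_s$ with $s>t$.
\end{definition}

The staircase is the union of two ordinal sums, its \emph{spines}
\[
G=V_1\oplus C_2\oplus V_3\oplus\cdots,\qquad H=C_1\oplus V_2\oplus C_3\oplus\cdots.
\]
Hence it has width at most 4. We write a downset of $\P$ as the pair $(u,z)$ of its intersections with the spines. The context will say which spine comes first.

The \emph{zone} $Z_t\cong\D_{V_t}$ consists of the downsets of the spine of $V_t$ which contain everything in that spine below $V_t$ and nothing above $V_t$. Put $N=\max_t|Z_t|\ge2$, and $Z_0=Z_{n+1}=\emptyset$. For $0\le i\le M$, the \emph{step} $c_t(i)$ consists of the first $i$ elements of $C_t$ and everything in its spine below $C_t$. A step is comparable with every downset of its spine, and two incomparable downsets of a spine lie in a common zone. The definition gives two facts.

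\begin{itemize}
\item[(F1)] If $u\in Z_t$, or $u$ is a step of $C_{t-1}$ or $C_{t+1}$, then $(u,c_t(i))\in\D_\P$ for all~$i$.
\item[(F2)] If $u\in Z_t$ is neither the top nor the bottom of $Z_t$ and $(u,z)\in\D_\P$, then $z$ is a step of $C_t$ or $z\in Z_{t-1}\cup Z_{t+1}$.
\end{itemize}

A choice of linear extensions $\lambda_t$ of all zones determines linear extensions of $\D_G$ and $\D_H$. We denote both by $<_\lambda$.

\begin{definition}
Linear extensions $\Lambda_G,\Lambda_H$ of $\D_\P$ form a \emph{product pair} if, for some choice of the $\lambda_t$, the relation $X\cap G<_\lambda Y\cap G$ implies $X<Y$ in $\Lambda_G$, and $X\cap H<_\lambda Y\cap H$ implies $X<Y$ in $\Lambda_H$.
\end{definition}

\begin{theorem}\label{thm:product}
If $M=6m$ for an integer $m\ge60nN^3$, then some product pair is a diametral pair of $\D_\P$.
\end{theorem}

\begin{proof}
We sort the incomparable pairs $\{(u,z),(u',z')\}$ of $\D_\P$ into three kinds. A pair is \emph{crossing} if $u<u'$ and $z>z'$, or vice versa. Otherwise the coordinates in some spine are incomparable, say $u\parallel u'$ in $Z_t$. Then the pair is a \emph{twin} if $z,z'$ are distinct steps of $C_t$, and a \emph{rim pair} if not. By (F2), the number of rim pairs is at most
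\[
nN^2\big((M+1)+2N(2N+M+1)\big)\le5nN^3M\le m^2/2.
\]

For $u\parallel u'$ in $Z_t$ and $i<j$, form the \emph{triple} of pairs
\[
\{(u,i),(u',j)\},\qquad\{(u',i),(u,j)\},\qquad\{(u\cap u',j),(u\cup u',i)\},
\]
where $i,j$ stand for $c_t(i),c_t(j)$. It consists of two twins and a crossing pair. Since $V_t$ has width at most 2, the sets $u\setminus u'$ and $u'\setminus u$ are chains, and they are the components of $u\triangle u'$. So the crossing pair determines the triple, and distinct triples are disjoint.

The three pairs of a triple are the complementary atom--coatom pairs of a copy of the Boolean lattice $B_3$. A linear extension puts at most one of these atoms above its complement. Hence at most two pairs of a triple can be reversed; this is the smallest non-trivial case of the bound in~\cite{FM}.

A \emph{group} is a triple, or a single incomparable pair belonging to no triple. A product pair reverses every crossing pair and one twin of each triple. Thus it is optimal on every group other than the rim pairs.

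Now fix a diametral pair. Call a group other than a rim pair \emph{deficient} if the diametral pair is not optimal on it. Comparison with any product pair shows that at most $m^2/2$ groups are deficient.

\begin{claim}\label{cl:1}
The diametral pair can be named $L_G,L_H$ so that the following holds. If $|Y\cap C_t|-|X\cap C_t|\ge3m$, then $X<Y$ in the linear extension named after the spine of $C_t$.
\end{claim}

Fix $t$. For $0\le i<j\le M$, let $X_i$ be the largest downset with $i$ elements of $C_t$, and let $Y_j$ be the smallest one with $j$ elements of $C_t$. Then $\{X_i,Y_j\}$ is a crossing pair. It is in no triple, as $X_i\setminus Y_j=C_{t-1}\cup V_t\cup C_{t+1}$. Among the $m^2$ choices of $i_0<m$ and $j_0>5m$ there is one for which $\{X_{i_0},Y_{j_0}\}$ is reversed. Let $L^t$ be the member of the diametral pair with $X_{i_0}<Y_{j_0}$.

Let $X,Y$ be as in the claim, and $a=|X\cap C_t|$. Since $\binom{m+1}2>m^2/2$, some pair $\{X_i,Y_j\}$ with $a+m\le i<j\le a+2m$ is reversed. The linear extension with $X_i<Y_j$ has $X_{i_0}\le X_i<Y_j\le Y_{j_0}$, so it is $L^t$. Hence $X\le X_i<Y_j\le Y$ in $L^t$.

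For $t<n$, the downset $X_0$ contains $C_{t+1}$ and avoids $C_t$, while $Y_M$ contains $C_t$ and avoids $C_{t+1}$. Therefore $L^t\ne L^{t+1}$, and the claim follows. \qedclaim

\begin{claim}\label{cl:2}
Each zone $Z_t$ has a linear extension $\lambda_t$ with the following property. If $u<_\lambda u'$ in $Z_t$, $z\le c_t(5m)$ and $z'\ge c_t(m)$, then $(u,z)<(u',z')$ in the linear extension named after the spine of $V_t$, provided both are downsets.
\end{claim}

Call this linear extension $L$, and the other one $L'$. Among the $m^2$ choices of $i<m$ and $j>5m$, take one for which no deficient group contains a pair $\{(u,j),(u',i)\}$ with $u,u'\in Z_t$. By Claim~\ref{cl:1}, $L'$ always has $(u',i)<(u,j)$. So such a pair is reversed exactly if $(u,j)<(u',i)$ in $L$.

The two twins of a triple cannot both satisfy this condition, since $L$ would contain the cycle $(u,j)<(u',i)<(u',j)<(u,i)<(u,j)$. Hence, for our $i$ and $j$, all crossing pairs and one twin of each triple are reversed. This says that the intervals of $L$ from $(u,i)$ to $(u,j)$, for $u\in Z_t$, are pairwise disjoint. Their order defines $\lambda_t$. In the situation of the claim, $L$ has $(u,z)\le(u,j)<(u',i)\le(u',z')$. \qedclaim

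Let $\Lambda_G,\Lambda_H$ be the product pair for these $\lambda_t$ in which ties are broken as in $L_G$ and $L_H$, respectively. A \emph{gain} is a rim pair reversed by $L_G,L_H$ but not by $\Lambda_G,\Lambda_H$. A \emph{loss} is a group in which $L_G,L_H$ reverse fewer pairs than $\Lambda_G,\Lambda_H$. The theorem follows from our last claim.

\begin{claim}
There are at least as many losses as gains.
\end{claim}

Let $\{X,Y\}$ be a gain, with $X<Y$ in $\Lambda_G$ and $\Lambda_H$. Let $L\in\{L_G,L_H\}$ have $Y<X$, and let $L'$ be the other linear extension. Write $X=(u,z)$ and $Y=(u',z')$ with $u,u'$ in the spine after which $L$ is named. By the rule for ties, $u<_\lambda u'$. Moreover $z\le_\lambda z'$.

We assign at least $m$ losses to this gain. The definition of a staircase and Claims~\ref{cl:1} and~\ref{cl:2} are invariant under dualizing $\P$ and complementing downsets, which halves the number of cases.

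\smallskip
\emph{Case 1: $u\parallel u'$ in $Z_t$.} By Claim~\ref{cl:2}, $z'<c_t(m)$ or $z>c_t(5m)$. By duality assume the former, so that also $z<c_t(m)$. For $4m\le j\le5m$ put $X'=(u,c_t(j))\ge X$. Then $Y<X'$ in $L$, and also in $L'$ by Claim~\ref{cl:1}. But the product pair reverses $\{X',Y\}$. If this is a rim pair, it is a loss.

Otherwise $z'=c_t(i)$ with $i<m$, and $\{X',Y\}$ is a twin. The other twin of its triple has $(u,i)<(u',j)$ in $L'$ by Claim~\ref{cl:1} and in $L$ by Claim~\ref{cl:2}. So neither twin is reversed, and the triple is a loss. Different $j$ give different losses. Since $\{X,Y\}$ is a rim pair, the replaced coordinate $z$ equals $z'$ or lies in $Z_{t-1}$.

\smallskip
\emph{Case 2: $u<u'$.} Then $z\parallel z'$ in some $Z_t$, and $u,u'$ are not both steps of $C_t$. Hence $u<c_t(0)$ or $u'>c_t(M)$. By duality assume the former, so that $u\in Z_{t-1}$ by (F2). Since $Y<X$ in $L$, Claim~\ref{cl:1} gives $u'<c_t(3m)$.

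For $1\le i\le m$ put $Y'=(u',c_{t-1}(i))$. This is a downset by (F1), and $Y'\le Y$. So $Y'<X$ in $L$. As $X$ contains $C_{t-1}$, Claim~\ref{cl:1} gives $Y'<X$ in $L'$ as well. The pair $\{X,Y'\}$ is crossing. It is in no triple, because $X\setminus Y'$ meets both $C_{t-1}$ and $V_t$. Thus it is a loss, and different $i$ give different losses. The replaced coordinate $z'$ lies in $Z_t$.

\smallskip
A gain can be recovered from an assigned loss by specifying the case (4 options, counting duals), the spine of $L$ (2 options), an ordered pair from the group (at most 6 options), and the replaced coordinate (at most $N+1$ options). Hence each loss is assigned to at most $48(N+1)\le m$ gains. This proves the claim and the theorem.
\end{proof}

\subsection{Computing the Linear Extension Diameter}

We now choose $V$ so that the orders $\lambda_t$ behave like the spins of an Ising model.

\begin{definition}
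A \emph{layout} is a graph whose nodes are arranged in $n\ge2$ non-empty, linearly ordered levels. Edges join consecutive levels and do not cross: if $vw$ and $v'w'$ join the same two levels and $v<v'$, then $w\le w'$. Every node has one of three types.
\begin{itemize}
\item A \emph{small} node has at most one neighbour in each adjacent level.
\item A \emph{big} node has exactly two neighbours in each of the two adjacent levels. These are small, and consecutive in their level.
\item A \emph{pin} has exactly one neighbour. This neighbour is small and is called \emph{anchored}. It is adjacent to no other pin.
\end{itemize}
Some edges between two small nodes may be marked as \emph{twisted}.
\end{definition}

Replace each node by a \emph{block}. A small node becomes two incomparable elements $a_1,b_1$. A big node becomes two incomparable chains $a_1<a_2$ and $b_1<b_2$. A pin becomes one element. Let $V_t$ be the ordinal sum of the blocks of level $t$.

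An edge has \emph{rank} 2 at a big node if it leads to the later of the two neighbours in that level. All other ranks are 1. Let $vw$ be an edge without a pin, where $v$ is in level $t$, $w$ is in level $t+1$, and the ranks are $i$ at $v$ and $j$ at $w$. We impose
\[
a_i^v<a_j^w\qquad\text{and}\qquad b_i^v<b_j^w,
\]
with $a_1^w$ and $b_1^w$ exchanged if the edge is twisted. A pin is made comparable with the element $a_1$ of its neighbour, in the direction given by their levels. Finally we put $V_s$ below $V_t$ for $t\ge s+2$ and take the transitive closure. Let $\P$ be the staircase over this poset $V$ with $M=360nN^3$.

We write $(i,j)$, or just $ij$, for the downset of a block with $i$ elements $a$ and $j$ elements $b$. Since edges do not cross, an untwisted edge $vw$ as above has the following property.

\begin{itemize}
\item[(R)] The elements of $V_t$ below $a_j^w$ are those of the blocks before $v$ and of the downset $(i,i-1)$ of $v$. Dually, the elements of $V_{t+1}$ above $a_i^v$ are those of the blocks after $w$ and those of $w$ outside the downset $(j-1,j)$. The mirror statements hold for $b_j^w$ and $b_i^v$.
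\end{itemize}

For a twisted edge, exchange the two elements of $w$ in (R). If a small node has no neighbour in an adjacent level, then its two elements have the same relations to that level.

Let $Z_v\subseteq Z_t$ be the interval formed by the downsets of the block $v$. Incomparable elements of $Z_t$ lie in a common $Z_v$. So choosing the $\lambda_t$ amounts to choosing a linear extension $\lambda_v$ of each $Z_v$. We say that a small or big node has \emph{spin} $+$ if $\lambda_v$ is
\[
00,10,01,11\qquad\text{or}\qquad00,10,20,01,11,21,02,12,22,
\]
respectively, and spin $-$ if $\lambda_v$ is the mirror image. In any incomparable pair, spin $+$ puts first the downset with more elements $a$, and spin $-$ puts it last.

A \emph{state} assigns spins to all small and big nodes, with spin $+$ at the anchored nodes. An edge without a pin is \emph{satisfied} if it is untwisted and its ends have different spins, or twisted and its ends have equal spins.

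\begin{lemma}\label{lem:ising}
From a layout one can compute in polynomial time an integer $\kappa$, and positive integers $J_e$ for the edges $e$ without a pin, such that
\[
\led(\D_\P)=\kappa+\max_{\mathrm{states}}\ \sum_{e\ \mathrm{satisfied}}J_e.
\]
If $e$ joins two small nodes, then $J_e=1$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:product} it suffices to maximize over product pairs. These reverse all crossing pairs. Every other incomparable pair has the form $\{(u,z),(u',z')\}$ with $u\parallel u'$ in some $Z_v$. Put $F(u)=\{z:(u,z)\in\D_\P\}$. There are three possibilities.

\begin{itemize}
\item[(a)] $z=z'$. If the $\lambda_v$ come from a state, then all these pairs can be reversed, by breaking ties with the opposite spins.
\item[(b)] $z,z'$ are distinct and comparable. The number of reversed pairs of this kind at $v$ is
\[
\Phi_v(\lambda_v)=\sum_{u\parallel u',\ u<_\lambda u'}\big|\{(z,z')\in F(u)\times F(u'):z>z'\}\big|.
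\]
\item[(c)] $z\parallel z'$ in some $Z_w$. Then $v$ and $w$ are in consecutive levels. Let $\Psi_{vw}(\lambda_v,\lambda_w)$ count the reversed pairs of this kind.
\end{itemize}

We first show that $\sum\Phi_v+\sum\Psi_{vw}$ is maximized by a state. By (a), the best state then gives a diametral pair.

\smallskip
\emph{The maximum is attained by a state.} Let $v$ be in level $t$, and let $u\in Z_v$ be neither its top nor its bottom. The set $F(u)$ consists of the $M-1$ steps $c_t(1),\dots,c_t(M-1)$, of some number $\ell(u)\le N$ of elements below them, and of some number $r(u)\le N$ of elements above them. So the term of $\Phi_v$ for $u<_\lambda u'$ is
\[
\binom{M-1}2+(M-1)\big(r(u)+\ell(u')\big)+\varepsilon,\qquad0\le\varepsilon\le4N^2.
\]
Put $\omega=\ell-r$. Placing $u$ before $u'$, rather than after it, changes this term by $(M-1)(\omega(u')-\omega(u))$, up to an error of at most $4N^2$.

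A block has at most nine incomparable pairs $u,u'$. So changing $\lambda_v$ incurs a total error of at most $36N^2$, and it changes $\sum_w\Psi_{vw}$ by at most $36N^2$. Since $M-1>72N^2$, an optimal $\lambda_v$ must maximize the sum of $\omega(u')-\omega(u)$ over all incomparable $u<_\lambda u'$.

For a big node, (R) gives the following values, up to an additive constant in each row.
\[
\begin{array}{c|cccc}
u&10,\,01&20,\,02&11&21,\,12\\\hline
\ell&4&1&3&1\\
r&1&1&3&4\\
\omega&3&0&0&-3
\end{array}
\]
For example, let $v_1<v_2$ be the lower neighbours, and take as the constant the number of $z\in Z_{t-1}$ containing $v_2$. Then $u=20$ and $u=21$ admit one more $z$, which meets $v_2$ in $10$. The downset $u=11$ also admits those meeting $v_2$ in $01$ or $00$ and containing $v_1$. The downset $u=10$ admits in addition the one meeting $v_1$ in $10$. The row for $r$ is dual.

Only four incomparable pairs have different values of $\omega$. Each has difference 3, and the preferred orders are
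\[
20<01,\qquad21<02,\qquad02<10,\qquad12<20.
\]
Either of the first two, combined with either of the last two, creates a cycle with the order of $Z_v$. The first two together force spin $+$, and the last two force spin $-$. Hence an optimal $\lambda_v$ is one of the two spins.

For a small node, both linear extensions are spins. If the node is anchored from below, then $\ell(01)>\ell(10)$, and $r(01)=r(10)$ by (R). If it is anchored from above, then $r(10)>r(01)$ and $\ell(10)=\ell(01)$. In both cases $\omega(01)>\omega(10)$, which forces spin $+$.

\smallskip
\emph{The terms $\Phi_v$ are the same for all states.} Let $v$ be small or big, and not anchored. Let $\varphi$ exchange $a_i$ and $b_i$ in $v$ and in all its neighbours, and fix everything else. This is an automorphism of each spine. By (R) and the remarks following it, $F(\varphi(u))=\varphi(F(u))$ for all $u$ occurring in $\Phi_v$. As $\varphi$ exchanges the two spins of $v$, we get $\Phi_v(+)=\Phi_v(-)$.

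\smallskip
\emph{The terms $\Psi_{vw}$.} Let $v$ be in level $t$ and $w$ in level $t+1$. Let $u\in Z_v$ and $z\in Z_w$ be different from the tops and bottoms. Then $(u,z)$ is a downset exactly if no element of the block $v$ outside $u$ is below an element of the block $w$ in $z$.

Take $u\parallel u'$ in $Z_v$ and $z\parallel z'$ in $Z_w$, where $u$ and $z$ are the ones with more elements $a$. Call $\{(u,z),(u',z')\}$ the \emph{straight} pair and $\{(u,z'),(u',z)\}$ the \emph{skew} pair. Such a pair \emph{exists} if both its members are downsets. An existing straight pair is reversed exactly if the spins of $v$ and $w$ differ. An existing skew pair is reversed exactly if they agree.

Suppose that $v$ and $w$ are not adjacent. A relation $x<y$ with $x\in v$ and $y\in w$ comes from an edge $v'w'$ with $v\le v'$ and $w'\le w$, where at least one inequality is strict. So $x$ is below all of $w$, or $y$ is above all of $v$. Hence $(u,z)$ is a downset exactly if $u$ contains all elements of $v$ of the first kind and $z$ avoids all elements of $w$ of the second kind. These are separate conditions on $u$ and $z$. Thus the straight pair exists exactly if the skew pair does, and $\Psi_{vw}$ is constant.

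Suppose that $e=vw$ is an untwisted edge. One end is small, and by duality we may assume it is $w$. Then $z=10$ and $z'=01$. Let $i$ be the rank of $e$ at $v$. By (R), the straight pair exists exactly if $u\ge(i,i-1)$ and $u'\ge(i-1,i)$. The skew pair exists exactly if $u\ge(i-1,i)$ and $u'\ge(i,i-1)$.

Since $u$ has more elements $a$ and fewer elements $b$ than $u'$, the skew condition implies the straight one. For $u=(i,i-1)$ and $u'=(i-1,i)$, only the straight pair exists. Let $J_e\ge1$ be the number of choices of $u,u'$ for which only the straight pair exists. Then $\Psi_{vw}$ is a constant, plus $J_e$ if $e$ is satisfied. If $v$ is small too, then $J_e=1$. For a twisted edge, straight and skew exchange their roles, and the conclusion is the same.

\smallskip
All constants count pairs of elements of $\D_\P$. They can be computed in polynomial time, since $|\P|$ is polynomial in the size of the layout and $|\D_\P|\le(|\P|+1)^4$.
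\end{proof}

It remains to encode a hard problem in a layout. The passage from independent sets in cubic planar graphs to a planar spin system with an external field is due to Barahona~\cite{Bar}. Here the pins supply the field.

\begin{theorem}\label{thm:NP}
Given a distributive lattice $\D$ by its full order relation, and an integer $k$, it is NP-complete to decide whether $\led(\D)\ge k$. This remains true if $\D$ has dimension at most $4$.
\end{theorem}

\begin{proof}
Two linear extensions serve as a certificate, so the problem is in NP. It is NP-complete to decide whether a cubic planar graph $\Gamma$ has an independent set of a given size~\cite{Moh}. Let $\alpha(\Gamma)$ be the independence number and $E$ the edge set.

Attach a pendant edge to every vertex of $\Gamma$. The resulting planar graph has maximum degree 4. Hence we can compute in polynomial time a drawing in a square grid of polynomial size, in which vertices are grid points and edges are internally disjoint grid paths~\cite{TT}. Scale the drawing by the factor~5. The grid points and unit edges it uses form a graph. At every bend, attach two leaves in the two unused directions.

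Declare the vertices of $\Gamma$ and the bends to be big, the ends of the pendant edges to be pins, and all other nodes to be small. Put the point $(x,y)$ into level $x+y$, order each level by $x$, and discard empty levels. The result is a layout.

Every edge of $\Gamma$ has become a path. Every pendant edge has become a path from a vertex of $\Gamma$ to an anchored node, followed by a pin. Each of these paths contains an edge between two small nodes. By twisting at most one such edge per path, we arrange the following.
\begin{itemize}
\item The path of an edge of $\Gamma$ can be completely satisfied exactly if its ends have different spins.
\item The pendant path at a vertex of $\Gamma$ can be completely satisfied exactly if this vertex has spin $-$.
\end{itemize}
If a path cannot be completely satisfied, we lose weight at least 1 on it. We can lose exactly 1, by violating only an edge between two small nodes. The edges to the added leaves can always be satisfied.

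Let $S$ be the set of vertices of $\Gamma$ with spin $+$, and let $e(S)$ be the number of edges inside $S$. As $\Gamma$ is cubic, $3|S|-2e(S)$ edges have ends of different spin. The smallest total weight lost for this $S$ is therefore
\[
|E|-\big(3|S|-2e(S)\big)+|S|=|E|-2\big(|S|-e(S)\big).
\]
The maximum of $|S|-e(S)$ is $\alpha(\Gamma)$, because deleting one end of each edge inside $S$ leaves an independent set. Lemma~\ref{lem:ising} now gives
\[
\led(\D_\P)=\kappa+\sum_eJ_e-|E|+2\alpha(\Gamma).
\]
The poset $\P$ has width at most 4. So $\D_\P$ has dimension at most 4 and can be written down in polynomial time.
\end{proof}

Felsner and Massow also asked for a characterization of the diametral pairs of an arbitrary distributive lattice. An efficiently testable one is unlikely to exist.

\begin{corollary}
Unless $\mathrm{NP}=\mathrm{coNP}$, there is no polynomial-time test for whether two given linear extensions of a distributive lattice of dimension at most $4$ form a diametral pair.
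\end{corollary}

\begin{proof}
With such a test, a diametral pair at distance less than $k$ would certify that $\led(\D)<k$. The problem of Theorem~\ref{thm:NP} would then be in coNP.
\end{proof}

\section{Open Problems}

In dimension at most 2 the linear extension diameter is the number of incomparable pairs. So Theorem~\ref{thm:NP} leaves one dimension undecided. The reduction needs mutually incomparable blocks of width 2 in both spines, and I have not been able to avoid this.

\begin{open}
Can $\led(\D_\P)$ be computed in polynomial time if $\P$ has width~$3$?
\end{open}

By Theorem~\ref{thm:log}, counting incomparable pairs approximates the diameter of a distributive lattice $\D$ within a factor $O(\log\log|\D|)$. The reduction above only rules out exact computation.

\begin{open}
Can the linear extension diameter of a distributive lattice be approximated within a constant factor in polynomial time?
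\end{open}

The constants in Section~\ref{sec:bounds} have not been optimized, and for small $d$ the bound $2/d$ of~\cite{BK} is better than Theorem~\ref{thm:log}.

\begin{open}
Let $\rho(d)$ be the infimum of $\led/\inc$ over the posets of dimension at most $d$ which are not chains. Does $\rho(d)\log d$ converge? If so, is the limit the same for distributive lattices?
\end{open}

\end{document}
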